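\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sing}{\mathfrak S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unimodality and Log-Concavity for Hook Counts of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono and Tsai showed that the number of hooks of a fixed length $t$ in a random partition of $n$ is asymptotically normal. We determine the shape of this distribution on its whole support. For every $t$ it is unimodal once $n$ is large, and it is log-concave for all large $n$ if and only if $t\ge 6$. The case $t=1$ is the analogue of Szekeres' unimodality theorem for the number of different part sizes. The proofs rest on two asymptotic formulas, one from a two-variable saddle point analysis and one from the circle method.
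\end{abstract}

\maketitle

\section{Introduction and statement of results}

One of the oldest questions about a partition statistic is whether its distribution has a single peak. Auluck, Chowla and Gupta \cite{ACG} conjectured this for the number of parts, and Szekeres \cite{Sz} proved it for partitions of all large integers. Canfield, Corteel and Savage \cite{CCS} studied the same question for the Durfee square. For the rank and crank, conjectures on the stronger property of log-concavity were recently proved by Mao, Shi and Zhu \cite{MSZ}. Such results do not follow from a limit law, since they compare neighboring values even in the extreme tails.

Here we consider hook lengths. The \emph{hook} of a cell in a Young diagram consists of that cell, the cells to its right, and the cells below it. The number of hooks of length $t$ is the number of terms in the Murnaghan--Nakayama rule for removing a $t$-cycle. For $t=1$ it is the number of different part sizes. Let $p_t(m;n)$ count the partitions of $n$ with exactly $m$ hooks of length $t$. Han \cite{Han} proved that
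\begin{equation}\label{eq:Han}
\sum_{m,n\ge0}p_t(m;n)T^mq^n=\prod_{j\ge1}\frac{(1+(T-1)q^{tj})^t}{1-q^j}=C(q)F(T;q^t),
\end{equation}
where we have set
\[
C(q):=\prod_{j\ge1}\frac{(1-q^{tj})^t}{1-q^j},\qquad
F(T;y):=\prod_{j\ge1}\left(1+\frac{Ty^j}{1-y^j}\right)^t.
\]
The coefficient $c_t(n):=p_t(0;n)$ of $C(q)$ counts the \emph{$t$-cores} of $n$.

The center of the distribution is well understood. For $t=1$, Wilf \cite{Wi} found the asymptotic mean, and Goh and Schmutz \cite{GS} proved a central limit theorem. For all $t$, Griffin, Ono and Tsai \cite{GOT} proved a central limit theorem with mean $\sim\sqrt{6n}/\pi$, by estimating $\sum_m p_t(m;n)T^m$ for $T$ in compact subsets of $(0,\infty)$. At the left end, in contrast, the counts are arithmetic. For instance $p_1(1;n)$ is the divisor function $d(n)$, and \cite{GO}
\begin{equation}\label{eq:c3}
c_3(n)=\sum_{d\mid 3n+1}\left(\frac d3\right).
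\end{equation}
These results leave the analogue of Szekeres' theorem undecided. To our knowledge, it has been open for every $t$.

\begin{problem}
Fix $t\ge1$.
\begin{enumerate}
\item Is the sequence $(p_t(m;n))_{m\ge0}$ unimodal for all large $n$?
\item Is it log-concave for all large $n$?
\end{enumerate}
\end{problem}

We answer both questions by means of asymptotic formulas for $p_t(m;n)$. Throughout, $t$ is fixed, and
\[
w:=\frac{t-1}2,\qquad \nu(m):=\sum_{i=1}^m\left\lceil \frac it\right\rceil,\qquad r:=n-t\nu(m).
\]
We will see that for $m\ge1$ we have $p_t(m;n)>0$ if and only if $r\ge0$. Let $m_{\max}(n)\sim\sqrt{2n}$ be the largest such $m$. Define
\[
\rho_t(m;n):=\frac{p_t(m-1;n)\,p_t(m+1;n)}{p_t(m;n)^2}\qquad(1\le m\le m_{\max}(n)).
\]

For the first formula, put $\Phi(v,u):=\log F(e^v;e^{-u})$. If $m,r\ge1$, then there is a unique point $(v,u)\in\R\times(0,\infty)$ at which
\begin{equation}\label{eq:saddle}
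\Phi_v=m,\qquad -\Phi_u=\frac nt.
\end{equation}
At this point let $\Delta:=\Phi_{vv}\Phi_{uu}-\Phi_{uv}^2$ and $\delta:=\Phi_{uu}/\Delta$. Both are positive.

\begin{theorem}\label{thm:uniform}
As $\min(m,r)\to\infty$, we have
\[
p_t(m;n)\sim\left(\frac{2\pi}u\right)^w\frac{\exp\left(\Phi(v,u)-mv+nu/t\right)}{2\pi t^{3/2}\sqrt\Delta}
\]
and
\[
1-\rho_t(m;n)\sim 1-e^{-\delta}.
\]
\end{theorem}

\begin{remark}
Either of $m$ and $r$ may grow arbitrarily slowly compared with $n$. The second formula is not a consequence of the first, because $\delta$ may tend to $0$.
\end{remark}

When $m$ is fixed, infinitely many roots of unity contribute to the main term.

\begin{theorem}\label{thm:fixed}
There are real numbers $A_k(n)$, independent of $m$, with $A_1(n)=1$ and $|A_k(n)|\le\varphi(k)$, such that the following holds. If $m\ge0$ is fixed and $s_m:=w+m\ge5/2$, then as $n\to\infty$,
\[
p_t(m;n)\sim\frac{(2\pi)^w}{t^{t/2}\,m!\,\Gamma(s_m)}\,\Sing_m(n)\,n^{s_m-1}(\log n)^m,
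\qquad
\Sing_m(n):=\sum_{(k,t)=1}\frac{A_k(n)}{k^{s_m}}.
\]
Moreover, $0.46\le\Sing_m(n)\le1.54$.
\end{theorem}

\begin{remark}
The case $m=0$, with a power-saving error term, is due to Anderson \cite{An}. For $t=1$ the theorem is closely related to Estermann's work \cite{Es} on sums of products.
\end{remark}

Together, these formulas decide exactly where log-concavity holds for large $n$.

\begin{theorem}\label{thm:logconcave}
Fix $t\ge1$.
\begin{enumerate}
\item For all sufficiently large $n$, we have
\[
p_t(m;n)^2>p_t(m-1;n)\,p_t(m+1;n)
\]
for every $m$ with $1\le m\le m_{\max}(n)$ and $t+2m\ge8$.
\item If $m\ge1$, $t+2m\le7$ and $(t,m)\ne(1,1)$, then
\[
\limsup_{n\to\infty}\rho_t(m;n)=\infty.
\]
\end{enumerate}
\end{theorem}

The excluded pair is trivial, since $p_1(0;n)=0$ for $n\ge1$.

\begin{corollary}\label{cor:main}
For every $t\ge1$ and all sufficiently large $n$, the sequence $(p_t(m;n))_{m\ge0}$ is unimodal and attains its maximum at most twice. It is log-concave for all sufficiently large $n$ if and only if $t\ge6$.
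\end{corollary}

\begin{remark}
The thresholds for $n$ may depend on $t$, and we do not compute them.
\end{remark}

The proof of Theorem \ref{thm:uniform} makes the multiplicities of the parts independent, as in Fristedt's work \cite{Fr}. It then obtains log-concavity from a local limit theorem that also controls differences, an idea used by Odlyzko and Richmond \cite{OR}. Two features give uniformity. A unimodular change of variables removes the degeneracy of the covariance matrix when $r$ is small compared with $n$. A fourth moment estimate handles the minor arcs when $m$ grows slowly. Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}, and the inequalities are deduced in Section \ref{sec:ineq}.

All implied constants may depend on $t$. The letter $c$ denotes a small positive constant that may change from line to line, and $e(x):=e^{2\pi ix}$.

\section{Generating functions}

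We treat the two factors in \eqref{eq:Han} separately. Write
\[
x_j(y):=\frac{y^j}{1-y^j},\qquad F(T;y)=\sum_{m\ge0}E_m(y)T^m.
\]
Thus $E_m$ is the $m$-th elementary symmetric function of the $x_j$, each repeated $t$ times, and
\begin{equation}\label{eq:CE}
\sum_{n\ge0}p_t(m;n)q^n=C(q)E_m(q^t).
\end{equation}
For $m\ge1$, the coefficient of $y^l$ in $E_m(y)$ is positive exactly when $l\ge\nu(m)$. Every partition of an integer smaller than $t$ is a $t$-core. Hence $p_t(m;n)>0$ exactly when $r\ge0$.

If $m,r\ge1$, then $(m,n/t)$ is an interior point of the convex hull of the exponents occurring in $F$. So $\Phi(v,u)-mv+nu/t$ tends to infinity with $|(v,u)|$. It also tends to infinity as $u\to0$ with $v$ bounded. Its Hessian is the covariance matrix of a distribution not supported on a line, and is therefore positive definite. This proves that \eqref{eq:saddle} has a unique solution, and that $\Delta,\delta>0$.

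To bound $E_m$, define
\[
\Lambda_1(y):=\sum_{j\ge1}x_j(y)=\sum_{l\ge1}d(l)y^l,\qquad
\Lambda_2(y):=\sum_{j\ge1}|x_j(y)|^2,\qquad
\Lambda:=|\Lambda_1|+\sqrt{\Lambda_2}.
\]

\begin{lemma}\label{lem:E}
For $0<|y|<1$ and $m\ge0$, we have $|E_m(y)|\le e^{3t/2}\Lambda(y)^m$.
\end{lemma}

\begin{proof}
Since $|1+a|\le\exp(\re a+|a|^2/2)$, we have $|F(T;y)|\le e^{3t/2}$ on the circle $|T|=1/\Lambda(y)$. Now apply Cauchy's inequality.
\end{proof}

\begin{lemma}\label{lem:core}
Let $q=e(h/k)e^{-z}$, where $(h,k)=1$ and $\re(1/z)\gg k^2$. Then
\[
C(q)=t^{-t/2}\left(\frac{2\pi}{kz}\right)^w\left(\varepsilon_{h,k}+O\left(|z|+e^{-c\re(1/z)/k^2}\right)\right).
\]
Here $\varepsilon_{h,k}$ is independent of $z$. It has modulus $1$ if $(k,t)=1$ and is $0$ otherwise, and $\varepsilon_{0,1}=1$.
\end{lemma}

\begin{proof}
The transformation law of the eta function \cite[Theorem 5.1]{Ap} gives
\[
\prod_{j\ge1}(1-q^j)=\omega\left(\frac{2\pi}{kz}\right)^{1/2}\exp\left(\frac z{24}-\frac{\pi^2}{6k^2z}\right)\prod_{j\ge1}(1-q_1^j).
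\]
Here $|q_1|=e^{-4\pi^2\re(1/z)/k^2}$, and $\omega$ is a root of unity that depends only on $h/k$ and equals $1$ for $k=1$. Apply this also to $q^t$, with $z$ replaced by $tz$ and $k$ by $k/g$, where $g=(k,t)$. In the quotient $C(q)$, the exponential factors combine to
\[
\exp\left(\frac{(t^2-1)z}{24}-\frac{\pi^2(g^2-1)}{6k^2z}\right).
\]
Since $|z|\ll1$, the claim follows.
\end{proof}

Let $C_a(q):=\sum_{l\equiv a\ (\mathrm{mod}\ t)}c_t(l)q^l$. Averaging Lemma \ref{lem:core} over the $t$-th roots of unity gives
\begin{equation}\label{eq:Ca}
C_a(e^{-z})\sim t^{-1-t/2}(2\pi/z)^w\qquad(z\to0^+).
\end{equation}

\section{Uniform asymptotics and the proof of Theorem \ref{thm:uniform}}

In this section $\min(m,r)\to\infty$, and $(v,u)$ solves \eqref{eq:saddle}. Put $T:=e^v$, $y:=e^{-u}$ and
\[
b_j:=\frac{Tx_j(y)}{1+Tx_j(y)}=\frac T{T+e^{uj}-1}.
\]
Let $R_j$ be a random variable with
\[
\Prob(R_j=0)=1-b_j,\qquad \Prob(R_j=a)=b_j(1-y^j)y^{j(a-1)}\quad(a\ge1),
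\]
and let $B_j$ be the indicator of $R_j\ge1$. Take $t$ copies of $(B_j,jR_j)$ for each $j\ge1$, all independent, and call their sum $(M,W)$. Then $\Prob(M=k,W=l)$ equals $T^ky^l/F(T;y)$ times the $l$-th coefficient of $E_k$. By \eqref{eq:saddle}, we have $\E M=m$ and $\E W=n/t$. The covariance matrix of $(M,W)$ has determinant $\Delta$, and $\delta=\Var(W)/\Delta$.

We measure part sizes from the point where $b_j$ crosses $1/2$. Set
\[
\ell:=\log(1+T),\qquad \kappa:=\lfloor\ell/u\rfloor,\qquad W':=W-\kappa M,
\]
so that $b_j<1/2$ for $j>\kappa$. The fluctuations are governed by
\[
V:=\sum_{j\in J}b_j,\qquad\text{where }J:=\{j:\ell<uj\le\ell+1\}.
\]

\begin{lemma}\label{lem:moments}
We have $u\to0$ and $V\to\infty$. If $T\ge1$, then $V\asymp1/u$. If $T\le1$, then $V\asymp m$ and $\kappa\ll V$. In both cases, the vectors $Y_j:=(B_j,\,u(jR_j-\kappa B_j))$ satisfy
\[
\sum_{j\ge1}\E|Y_j-\E Y_j|^a\ll V\qquad(a=2,3).
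\]
\end{lemma}

\begin{proof}
The formula for $b_j$ gives $b_j\le e^{\ell-uj}$ and $1-b_j\le e^{uj-\ell}$. Also
\[
\nu(m)\ge\kappa m-t\sum_{j\le\kappa}(\kappa-j).
\]
Since $m=t\sum_j b_j$ and $n/t=t\sum_j jb_j(1+x_j(y))$, it follows that
\[
\frac r{t^2}\le\sum_{j\ge1}jx_j(y)+\sum_{j>\kappa}b_j(j-\kappa)+\sum_{j\le\kappa}(1-b_j)(\kappa-j)\ll1+u^{-2}.
\]
Thus $u\to0$, and $|J|\asymp1/u$.

Put $\tau:=T/(1+T)$. Then
\begin{equation}\label{eq:bj}
b_j\ge\tau/4\quad(j\in J),\qquad b_j\le2\tau e^{\ell-uj}\quad(uj>\ell+1).
\end{equation}
In particular $\tau/u\ll V\ll1/u$, so $V\asymp1/u$ for $T\ge1$. For $T\le1$ we have $\kappa\le T/u\ll V$, and
\[
V\le m\ll\kappa+V+\tau/u\ll V.
\]
In both cases $V\to\infty$.

Given $R_j\ge1$, the variable $uj(R_j-1)$ is a standard exponential variable rounded down to a multiple of $uj$. Its $a$-th moment is therefore $O(e^{-uj/2})$. For $j>\kappa$ we obtain
\[
\E|Y_j|^a\ll b_j(1+u(j-\kappa))^a,
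\]
and these terms have sum $O(V)$ by \eqref{eq:bj}. For $j\le\kappa$ we have
\[
\E|Y_j-(1,u(j-\kappa))|^a\ll e^{-u(\kappa-j)}(1+u(\kappa-j))^a+e^{-uj/2}.
\]
These terms have sum $\ll\min(\kappa,1/u)\ll\tau/u\ll V$. Centering at the mean costs a factor of at most $2^a$.
\end{proof}

We next bound the characteristic function $f(\alpha,\beta):=\E\, e^{i(\alpha M+\beta W')}$.

\begin{lemma}\label{lem:char}
For $|\alpha|,|\beta|\le\pi$, we have
\[
|f(\alpha,\beta)|\le\exp\left(-cV\left(\alpha^2+\min(1,\beta^2/u^2)\right)\right).
\]
\end{lemma}

\begin{proof}
For independent copies $X,X'$ of a real random variable,
\[
1-|\E e^{iX}|^2=\E(1-\cos(X-X')).
\]
Apply this to the summands with $j>\kappa$, keeping only the event that exactly one copy of $R_j$ vanishes. Since $b_j<1/2$, we get $|f|\le e^{-S/2}$, where
\[
S:=\sum_{j>\kappa}S_j,\qquad S_j:=b_j\,\E\big[1-\cos(\alpha+\beta(jR_j-\kappa))\,\big|\,R_j\ge1\big].
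\]
We first prove that
\begin{equation}\label{eq:S}
S\gg V\min(1,\beta^2/u^2).
\end{equation}
We may assume that $\beta\ne0$.

If $T\ge1$, then $\Prob(R_j=1)\gg1$ for $j\in J$. Summing the contributions of these events gives
\[
S\gg|J|-\left|\frac{\sin(|J|\beta/2)}{\sin(\beta/2)}\right|\gg|J|\min(1,|J|^2\beta^2),
\]
which is \eqref{eq:S}.

If $T\le1$, then $uj<2$ on $J$. For $j>\kappa$ with $uj\le4$, we have
\begin{equation}\label{eq:Sj}
S_j\ge b_j\left(1-\frac{1-y^j}{|1-y^je^{ij\beta}|}\right)\gg b_j\min\left(1,\frac{\sin^2(j\beta/2)}{(uj)^2}\right).
\end{equation}
Let $h:=\lfloor\pi/|\beta|\rfloor$ and $j\in J$. If $j\le h$, then \eqref{eq:Sj} gives $S_j\gg b_j\min(1,\beta^2/u^2)$. Suppose that $j>h$. Since $|\sin(h\beta/2)|\ge1/\sqrt2$, some $j'\in\{j,j+h\}$ has $|\sin(j'\beta/2)|\ge1/3$. Moreover $j'<2j$, so $uj'<4$ and $b_{j'}\ge b_{2j}\ge b_j/9$. Hence $S_{j'}\gg b_j$. No index is used more than twice, and \eqref{eq:S} follows.

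Finally, use
\[
1-\cos\alpha\le2(1-\cos(\alpha+\gamma))+\min(4,\gamma^2)
\]
with $\gamma=\beta(jR_j-\kappa)$. For $j\in J$ we have $\E[\gamma^2\mid R_j\ge1]\ll\beta^2/u^2$. Summing over $J$ with weights $b_j$, we conclude that
\[
V\alpha^2\ll S+V\min(1,\beta^2/u^2)\ll S.\qedhere
\]
\end{proof}

Lemma \ref{lem:moments} bounds the variance from above, and expanding Lemma \ref{lem:char} at the origin bounds it from below. Thus
\begin{equation}\label{eq:cov}
\Var(\alpha M+\beta W')\asymp V(\alpha^2+\beta^2/u^2),\qquad \Delta\asymp V^2/u^2.
\end{equation}
The probability that we wish to estimate has order $u/V$. If $m$ grows slowly, this is much smaller than the pointwise bound $e^{-cV}$ on the minor arcs. The next lemma recovers the factor $u$.

\begin{lemma}\label{lem:minor}
Let $|k-m|\le1$ and $\Psi_k(\beta):=\E\big[e^{i\beta W}\mathbf 1_{M=k}\big]$. Then
\[
\int_{u\le|\beta|\le\pi}|\Psi_k(\beta)|\,d\beta\ll ue^{-cV}.
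\]
\end{lemma}

\begin{proof}
Fourier inversion in $\alpha$ and Lemma \ref{lem:char} give $|\Psi_k(\beta)|\le e^{-cV}$ on the range of integration. This suffices if $V\ge L^2$, where $L:=\log(1/u)$.

Suppose that $V<L^2$. By Lemma \ref{lem:moments}, we then have $T<1$ and $\kappa\ll L^2$. On $J$ we have $b_j\ge Tx_j(y)/2\gg T/(uj)$. Summing over $J$ shows that $T\ll Vu/L$. Since $F(T;y)\ge1$, Lemma \ref{lem:E} gives
\[
|\Psi_k(\beta)|=\frac{T^k|E_k(ye^{i\beta})|}{F(T;y)}\le e^{3t/2}\big(T\Lambda(ye^{i\beta})\big)^k.
\]
We may assume that $k\ge8$. Writing $|\Psi_k|=|\Psi_k|^{1-4/k}|\Psi_k|^{4/k}$ and using both bounds, we find that
\[
|\Psi_k(\beta)|\ll e^{-cV}(Vu/L)^4\Lambda(ye^{i\beta})^4.
\]
It therefore remains to prove that
\[
\int_{-\pi}^{\pi}\Lambda(ye^{i\beta})^4\,d\beta\ll L^4u^{-3}.
\]

We have $\Lambda_2\ll u^{-2}$ pointwise, and Parseval's identity gives $\int\Lambda_2\,d\beta=2\pi\Lambda_1(y^2)\ll L/u$. Hence $\int\Lambda_2^2\,d\beta\ll Lu^{-3}$. For $\Lambda_1$ we use Ingham's formula \cite{In},
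\[
\sum_{0<a<l}d(a)d(l-a)\sim\frac6{\pi^2}\sigma(l)\log^2l,
\]
where $\sigma(l)$ is the sum of the divisors of $l$. Together with Parseval's identity and the elementary bound $\sum_{l\le x}\sigma(l)^2\ll x^3$, it yields
\[
\int_{-\pi}^\pi|\Lambda_1(ye^{i\beta})|^4\,d\beta\ll\sum_{l\ge2}\sigma(l)^2(\log l)^4y^{2l}\ll L^4u^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $q:=e^{-u/t}$. Let $Z$ be independent of $(M,W)$, with
\[
\Prob(Z=l)=\frac{c_t(l)q^l}{C_n(q)}\qquad(l\equiv n\ (\mathrm{mod}\ t)).
\]
By \eqref{eq:Ca} we have $\E\, q^{-Z/2}=O(1)$, so $\E Z\ll1/u$. Equation \eqref{eq:CE} becomes
\begin{equation}\label{eq:prob}
p_t(k;n)=C_n(q)F(T;y)T^{-k}q^{-n}P_k,\qquad P_k:=\Prob\left(M=k,\ W=\frac{n-Z}t\right).
\end{equation}

Let $f_0$ be the characteristic function of $(M,W')$ centered at its mean, and let $\chi(\beta):=\E\, e^{i\beta Z/t}$. Condition on $Z$, and apply Fourier inversion and Lemma \ref{lem:minor}. For $h\in\{-1,0,1\}$ this gives
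\[
P_{m+h}=\frac1{4\pi^2}\int_{-u}^u\int_{-\pi}^\pi f_0(\alpha,\beta)\chi(\beta)e^{-ih(\alpha-\kappa\beta)}\,d\alpha\,d\beta+O(ue^{-cV}).
\]
Let $\Sigma$ be the covariance matrix of $(M,W')$, so that $\det\Sigma=\Delta$. Substitute $(\alpha,\beta)=\Sigma^{-1/2}\xi$. Denote by $g(\xi)$ the function $f_0\chi$, extended by zero outside the domain of integration. Then
\begin{equation}\label{eq:Qh}
Q_h:=2\pi\sqrt\Delta\,P_{m+h}=\frac1{2\pi}\int_{\R^2}g(\xi)e^{-ih\,\mathbf b\cdot\xi}\,d\xi+O(Ve^{-cV}),
\end{equation}
where $\mathbf b:=\Sigma^{-1/2}(1,-\kappa)$. Inverting the $2\times2$ matrix $\Sigma$ shows that
\begin{equation}\label{eq:delta}
|\mathbf b|^2=\frac{\Var(W'+\kappa M)}{\Delta}=\delta\ge\frac1{\Var M}\gg\frac1V.
\end{equation}

By \eqref{eq:cov} and Lemma \ref{lem:moments}, the third absolute moments of the centered and normalized summands have sum $O(V^{-1/2})$. Lyapunov's theorem therefore gives $f_0\to e^{-|\xi|^2/2}$ for fixed $\xi$. For such $\xi$ we also have $|\alpha|+|\beta|/u\ll V^{-1/2}$. Thus $\xi$ eventually lies in the domain of integration, and $\chi(\beta)\to1$. Moreover $|g(\xi)|\le e^{-c|\xi|^2}$ by Lemma \ref{lem:char}. Dominated convergence now gives
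\begin{equation}\label{eq:L1}
\int_{\R^2}(1+|\xi|^2)\left|g(\xi)-e^{-|\xi|^2/2}\right|d\xi\longrightarrow0.
\end{equation}
Hence $Q_h=e^{-h^2\delta/2}+o(1)$. The case $h=0$, with \eqref{eq:prob} and \eqref{eq:Ca}, proves the first formula. Since $\rho_t(m;n)=Q_{-1}Q_1/Q_0^2$, the second formula also follows when $\delta\ge1$.

Suppose that $\delta\le1$, and put $a:=1-e^{-\delta/2}$. Take differences in \eqref{eq:Qh}, using $|e^{ix}-1|\le|x|$ and $|2\cos x-2|\le x^2$. By \eqref{eq:delta} and \eqref{eq:L1},
\[
Q_{\pm1}-Q_0=-a+o(\sqrt\delta),\qquad Q_1+Q_{-1}-2Q_0=-2a+o(\delta).
\]
Consequently,
\begin{align*}
Q_0^2-Q_1Q_{-1}&=-Q_0(Q_1+Q_{-1}-2Q_0)-(Q_1-Q_0)(Q_{-1}-Q_0)\\
&=2a-a^2+o(\delta)=1-e^{-\delta}+o(\delta).
\end{align*}
As $Q_0\to1$, this completes the proof.
\end{proof}

\section{Asymptotics for a fixed number of hooks}\label{sec:fixed}

Here we apply the circle method to \eqref{eq:CE}, allowing implied constants to depend on $m$. We use the Farey dissection of order $N:=\lfloor\sqrt n\rfloor$ on the circle $|q|=e^{-1/n}$. On the arc belonging to $h/k$, write
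\[
q=e(h/k)e^{-z},\qquad z=\frac1n-i\theta,\qquad H:=\frac1{k|z|}.
\]
The range of $\theta$ contains $|\theta|\le\pi/(kN)$ and is contained in $|\theta|\le2\pi/(kN)$. Thus $\sqrt n\ll H\le n$ and $\re(1/z)/k^2=H^2/n\gg1$. In particular, Lemma \ref{lem:core} gives $C(q)\ll H^w$.

\begin{lemma}\label{lem:Lambda}
On every arc, we have $\Lambda(q^t)\ll H\log n+\sqrt n\log^4n$.
\end{lemma}

\begin{proof}
Write $y:=q^t=e(h'/k')e^{-tz}$, where $k'=k/(k,t)$ and $(h',k')=1$. Let $\|\cdot\|$ denote the distance to the nearest integer. For $1\le j\le H/(10t)$, we have
\begin{equation}\label{eq:spacing}
|1-y^j|\asymp\begin{cases}j|z|&\text{if }k'\mid j,\\ \|jh'/k'\|&\text{if }k'\nmid j.\end{cases}
\end{equation}
For larger $j$, we have $|1-y^j|\ge1-|y|^j\gg H/n$. In all cases $|1-y^j|\gg1/H$. The points $y^j$ with $0\le j\le n$ therefore have mutual distances $\gg1/H$. Apart from $y^0$, only $O(x^2H^2)$ of them lie within distance $x$ of $1$. Summing over dyadic $x$, and bounding the terms with $j>n$ by a geometric series, we obtain
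\[
\Lambda_2(y)\ll H^2\log n+n\ll H^2\log n.
\]

For $\Lambda_1$ we use Clausen's identity
\begin{equation}\label{eq:Clausen}
\Lambda_1(y)=\sum_{j\ge1}y^{j^2}\,\frac{1+y^j}{1-y^j}.
\end{equation}
The terms with $j>X:=\sqrt n\log n$ contribute $O(1)$. If $X\le H/(10t)$, then \eqref{eq:spacing} bounds the remaining terms by $O(H\log n+X\log n)$.

Otherwise, the points $y^j$ with $0\le j\le X$ have mutual distances $\gg1/X$, and they lie within $tX/n$ of the unit circle. Comparing areas shows that, apart from $y^0$, only $O(xX^3/n)$ of them lie within distance $x$ of $1$. A dyadic summation gives
\[
\Lambda_1(y)\ll (X^3/n)\log n=\sqrt n\log^4n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Fix $m\ge0$. If $k$ and $n|\theta|$ are bounded, then as $n\to\infty$,
\[
C(q)E_m(q^t)=\frac{(2\pi)^w}{t^{t/2}\,m!}\,\frac{(\log n)^m}{(kz)^{s_m}}\left(\varepsilon_{h,k}+o(1)\right).
\]
\end{lemma}

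\begin{proof}
We keep the notation of the previous proof. In \eqref{eq:Clausen}, the terms with $j\le X$ and $k'\nmid j$ contribute $O(X)$. Each term with $j\le X$ and $k'\mid j$ equals $2e^{-tzj^2}/(jtz)+O(1)$. Hence
\[
t\Lambda_1(q^t)=\frac{\log n+O(1)}{k'z}.
\]
For $a\ge2$, we have $\sum_j|x_j(q^t)|^a\ll\sum_j(n/j)^a\ll n^a$. Newton's identities therefore give
\[
E_m(q^t)\sim\frac1{m!}\left(\frac{\log n}{k'z}\right)^m.
\]
Multiply by the formula in Lemma \ref{lem:core}, noting that $k'=k$ whenever $\varepsilon_{h,k}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Define
\[
A_k(n):=\sum_{\substack{h\bmod k\\(h,k)=1}}\varepsilon_{h,k}\,e(-hn/k).
\]
These numbers are real, because $C$ has real coefficients and hence $\varepsilon_{-h,k}=\overline{\varepsilon_{h,k}}$. We have $|\Sing_m(n)-1|\le\eta(s_m)$, where
\[
\eta(s):=\sum_{\substack{k\ge2\\(k,t)=1}}\frac{\varphi(k)}{k^s}.
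\]
Now
\[
\sum_{k\ge1}\frac{\varphi(k)}{k^3}=\frac{\zeta(2)}{\zeta(3)}<1.37,\qquad
\sum_{k\text{ odd}}\frac{\varphi(k)}{k^{5/2}}=\frac{(1-2^{-3/2})\zeta(3/2)}{(1-2^{-5/2})\zeta(5/2)}<1.54.
\]
It follows that
\begin{equation}\label{eq:eta}
\eta(s)\le\begin{cases}0.37\cdot2^{3-s}&\text{if }s\ge3,\\ 0.54\cdot3^{5/2-s}&\text{if }s\ge5/2\text{ and $t$ is even}.\end{cases}
\end{equation}
Since $s_m=5/2$ forces $t$ to be even, this gives the stated bounds for $\Sing_m(n)$.

Write $s=s_m$. By Lemmas \ref{lem:E} and \ref{lem:Lambda}, and since $H\gg\sqrt n$,
\begin{equation}\label{eq:majorant}
C(q)E_m(q^t)\ll H^s(\log n)^m+n^{1/8}H^{s-1/4}(\log n)^{4m}.
\end{equation}
For $a>1$, the integral of $H^a$ over one arc is $O(k^{-a}n^{a-1})$. As $s-1/4>2$, the second term in \eqref{eq:majorant} contributes $O(n^{s-9/8}(\log n)^{4m})$ to Cauchy's integral.

Fix a large number $U$. On the parts of the circle where $k>U$ or $n|\theta|>U$, the first term contributes $O(U^{-1/2}n^{s-1}(\log n)^m)$. On the rest we use Lemma \ref{lem:local}. With an error of the same size, we may then extend the sum to all $k$ and the integrals to all real $\theta$. Since
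\[
\frac1{2\pi}\int_{-\infty}^\infty z^{-s}e^{nz}\,d\theta=\frac{n^{s-1}}{\Gamma(s)},
\]
the theorem follows on letting first $n$ and then $U$ tend to infinity.
\end{proof}

We also need a bound outside the range of Theorem \ref{thm:fixed}. For every $m$, we have $C(q)E_m(q^t)\ll H^{s_m}(\log n)^{4m}$. The integral of $H^2$ over the whole circle is $O(n\log n)$. H\"older's inequality therefore gives
\begin{equation}\label{eq:crude}
p_t(m;n)\ll n^{s_m/2}(\log n)^{4m+1}\qquad\text{if }s_m\le2.
\end{equation}

\section{Log-concavity and unimodality}\label{sec:ineq}

We now deduce Theorem \ref{thm:logconcave} and Corollary \ref{cor:main}. The first step shows that the oscillation of the singular series is outweighed by the factors $m!\,\Gamma(s_m)$.

\begin{lemma}\label{lem:fixedLC}
If $m\ge1$ is fixed and $t+2m\ge8$, then $\limsup_{n\to\infty}\rho_t(m;n)<1$.
\end{lemma}

\begin{proof}
Put $s:=s_{m-1}\ge5/2$. Theorem \ref{thm:fixed} gives
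\[
\rho_t(m;n)=\frac m{m+1}\cdot\frac s{s+1}\,(1+D)+o(1),\qquad
D:=\frac{\Sing_{m-1}\Sing_{m+1}-\Sing_m^2}{\Sing_m^2}.
\]
The numerator of $D$ equals
\[
\sum_{k<l}\frac{A_k(n)A_l(n)}{(kl)^s}\left(\frac1k-\frac1l\right)^2.
\]
Bounding the square by $k^{-2}$, we obtain
\[
D\le\frac{\eta(s)\,(1+\eta(s+2))}{(1-\eta(s+1))^2}.
\]

If $s\ge3$, then \eqref{eq:eta} gives
\[
D\le\frac{0.37\cdot1.0925}{0.815^2}\,2^{3-s}<0.61\cdot2^{3-s}<\frac2s.
\]
Since $m\le s+1$, we have $\frac m{m+1}\cdot\frac s{s+1}\le\frac s{s+2}$, and the claim follows.

If $s=5/2$, then $t$ is even and $m\le3$. Now \eqref{eq:eta} gives $D\le0.54\cdot1.06/0.82^2<0.86$. This suffices, because $\frac34\cdot\frac57\cdot1.86<1$.
\end{proof}

Just below this range the oscillation becomes unbounded. Write
\[
a_m(n):=\frac{p_t(m;n)}{n^{s_m-1}(\log n)^m},\qquad\text{so that}\qquad
\rho_t(m;n)=\frac{a_{m-1}(n)\,a_{m+1}(n)}{a_m(n)^2}.
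\]

\begin{lemma}\label{lem:unbounded}
If $m\ge0$ and $s_m\in\{3/2,2\}$, then $\limsup_{n\to\infty}a_m(n)=\infty$.
\end{lemma}

\begin{proof}
Put $s=s_m$, and fix a progression $n\equiv n_0\pmod K$. As $x\to\infty$ through the integers, Lemma \ref{lem:local} with $z=1/x$ gives
\[
\sum_{n\equiv n_0}p_t(m;n)e^{-n/x}=\frac{(2\pi)^w x^s(\log x)^m}{t^{t/2}\,m!\,K}\Bigg(\sum_{k\mid K}\frac{A_k(n_0)}{k^s}+o(1)\Bigg).
\]
The same sum with $n^{s-1}(\log n)^m$ in place of $p_t(m;n)$ is asymptotic to $\Gamma(s)x^s(\log x)^m/K$. It therefore suffices to make $\sum_{k\mid K}A_k(n_0)k^{-s}$ arbitrarily large.

Garvan, Kim and Stanton \cite{GKS} proved that $C(q)=\sum_{\mathbf v\in\mathcal L}q^{\mathcal Q(\mathbf v)}$, where
\[
\mathcal L:=\{\mathbf v\in\Z^t:v_0+\dots+v_{t-1}=0\},\qquad
\mathcal Q(\mathbf v):=\frac t2\sum_iv_i^2+\sum_iiv_i.
\]
The polynomial $\mathcal Q$ has integer coefficients in a basis of $\mathcal L$. Computing the limit of $C(e(h/k)e^{-z})/C(e^{-z})$ as $z\to0^+$ in two ways, we find that
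\[
\varepsilon_{h,k}=k^{-w}\sum_{\mathbf v\in\mathcal L/k\mathcal L}e\left(h\mathcal Q(\mathbf v)/k\right).
\]
By the Chinese remainder theorem, $A_k(n)$ is thus multiplicative in $k$.

Let $p\equiv1\pmod{8t}$ be prime. The quadratic part of $\mathcal Q$ has determinant $t(t/2)^{t-1}$, which is a nonzero square modulo $p$. Completing the square and evaluating the Gauss sums gives
\[
\varepsilon_{h,p}=\left(\frac hp\right)^{t-1}e(h\gamma_p/p)
\]
for some integer $\gamma_p$ independent of $h$. If $s=2$, then $t$ is odd and $A_p(\gamma_p)=p-1$. If $s=3/2$, then $t$ is even and $A_p(\gamma_p-1)=\sqrt p$. So if $K$ is a product of distinct such primes, we can choose $n_0$ with
\[
\sum_{k\mid K}\frac{A_k(n_0)}{k^s}\ge\prod_{p\mid K}\left(1+\frac1{2p}\right).
\]
These products are unbounded, since $\sum_{p\equiv1\ (\mathrm{mod}\ 8t)}1/p$ diverges.
\end{proof}

For the smallest indices we use the case $m=1$ of \eqref{eq:CE}, namely
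\begin{equation}\label{eq:one}
p_t(1;n)=t\sum_{\substack{0\le l<n\\ l\equiv n\ (\mathrm{mod}\ t)}}c_t(l)\,d\left(\frac{n-l}t\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
(1) The inequality is trivial for $m=m_{\max}(n)$. If the assertion fails, there is therefore a sequence of pairs with $n\to\infty$, $t+2m\ge8$, $m<m_{\max}(n)$ and $\rho_t(m;n)\ge1$. By Lemma \ref{lem:fixedLC}, no value of $m$ occurs infinitely often, so $m\to\infty$. Since $n\ge t\nu(m+1)$, we have $r\ge m+1$, and hence $r\to\infty$ as well. This contradicts Theorem \ref{thm:uniform}.

(2) Here $s_{m-1}\in\{1/2,1,3/2,2\}$, so Theorem \ref{thm:fixed} gives $a_{m+1}(n)\gg1$. We must show that $a_{m-1}(n)/a_m(n)^2$ is unbounded.

If $s_{m-1}\in\{3/2,2\}$, then $a_m(n)\ll1$ by Theorem \ref{thm:fixed}, and Lemma \ref{lem:unbounded} applies.

If $s_{m-1}=1$, then $(t,m)$ is $(1,2)$ or $(3,1)$, and $a_{m-1}(n)$ is $d(n)/\log n$ or $c_3(n)$, respectively. Each exceeds any fixed power of $\log n$ infinitely often. To see this, take $n$ in the first case, and $3n+1$ in the second, to be a high power of a fixed product of many primes congruent to $1$ modulo $3$, and use \eqref{eq:c3}. On the other hand, \eqref{eq:crude} bounds $a_m(n)$ by a fixed power of $\log n$.

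If $s_{m-1}=1/2$, then $(t,m)=(2,1)$. The $2$-cores are the staircase partitions. Thus $a_0(n)=\sqrt n$ for triangular $n$, while \eqref{eq:one} gives $a_1(n)\ll_\epsilon n^\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The statement on log-concavity is immediate from Theorem \ref{thm:logconcave}. That theorem also shows that, for large $n$, the ratios $p_t(m+1;n)/p_t(m;n)$ are strictly decreasing for $3\le m\le m_{\max}(n)$. It remains to check that
\begin{equation}\label{eq:incr}
p_t(m;n)<p_t(m+1;n)\qquad(0\le m\le2)
\end{equation}
for large $n$.

If $s_m\ge3/2$, then $p_t(m+1;n)\gg n^{s_m}$ by Theorem \ref{thm:fixed}. Also $p_t(m;n)=o(n^{s_m})$, by the same theorem or by \eqref{eq:crude}. This proves \eqref{eq:incr} except for
\[
(t,m)\in\{(1,0),(1,1),(2,0),(3,0)\}.
\]

For $t=1$ we have $p_1(0;n)=0$ and $p_1(1;n)=d(n)$. The partitions $(a,1^{n-a})$ with $2\le a<n$ show that $p_1(2;n)\ge n-2$, which settles the first two cases.

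For $t\in\{2,3\}$, Karamata's Tauberian theorem and \eqref{eq:Ca} show that there are $\gg n^w$ cores of size less than $n$ in each residue class modulo $t$. Hence $p_t(1;n)\gg n^w$ by \eqref{eq:one}, whereas $p_t(0;n)=o(n^w)$ by \eqref{eq:crude}.
\end{proof}

\end{document}
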